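\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\eps}{\varepsilon}

\title{The number variance of modular inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

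\begin{abstract}
We show that the number of points $(x/q,\bar x/q)$ in a randomly placed disc of radius $R$ has variance asymptotic to its mean, for all moduli $q$ and all $R\le q^{-1/4-\eps}$. Humphries conjectured this for $R\le q^{-\eps}$, and proved it for prime moduli and discs so small that almost all of them are empty. For moduli without large prime factors we obtain the conjecture in its full range. As a consequence, modular inverses have Poisson pair correlation along every sequence of moduli.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
Modular hyperbolas are among the simplest arithmetic point sets that look random; see \cite{Sh} for a survey. For $q\ge 3$ and $(a,q)=1$, let
\[
 \cH=\Big\{\Big(\frac xq,\frac{a\bar x}{q}\Big): x\in(\Z/q\Z)^\times\Big\}\subset \T^2=(\R/\Z)^2 .
\]
For $0<R<1/2$, let $\cN(y)$ be the number of points of $\cH$ in the disc with centre $y$ and radius $R$. Its mean and variance are
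\[
 \lambda=\pi R^2\varphi(q),\qquad V=\int_{\T^2}(\cN(y)-\lambda)^2\,dy .
\]
Weil's bound for Kloosterman sums gives $\cN(y)\sim\lambda$ for every $y$ once $R\ge q^{-1/4+\eps}$. The variance is a finer statistic, and it remains meaningful below this scale. For independent random points and $R\to0$ one has $V\sim\lambda$ on average.

Humphries \cite{Hu} conjectured, for $a=1$, that
\begin{equation}\label{eq:conj}
 V\sim\lambda\qquad\text{whenever } R\le q^{-\eps},
\end{equation}
with $\eps>0$ fixed. This is the counterpart of a conjecture of Bourgain--Rudnick--Sarnak \cite{BRS} on lattice points on spheres (see also \cite{HR}). We prove \eqref{eq:conj} for all moduli below the scale $q^{-1/4-\eps}$, and in a larger range when the modulus factors well.

Let $P_1\ge P_2\ge\cdots$ be the prime factors of $q$, listed with multiplicity and followed by $1$'s, and put
\begin{equation}\label{eq:L}
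 L=L(q)=\max\big(P_1^{1/4},\,P_2^{1/2},\,P_4\big)\le\min(q^{1/4},P_1).
\end{equation}

\begin{theorem}\label{thm:var}
Fix $\eps>0$. As $q\to\infty$, one has
\[
 V=(1+o(1))\,\pi R^2\varphi(q),
\]
uniformly for $(a,q)=1$ and $0<R\le q^{-\eps}/L(q)$. In particular, this holds
\begin{itemize}
\item[$(i)$] for all moduli, in the range $R\le q^{-1/4-\eps}$;
\item[$(ii)$] for moduli with $P_1=q^{o(1)}$, in the full range $R\le q^{-\eps}$ of \eqref{eq:conj}.
\end{itemize}
\end{theorem}

\begin{remark}
Humphries \cite{Hu} proved $V\ll\lambda q^{o(1)}$ for all $q$. He proved $V\sim\lambda$ for prime $q$ and $R=o(q^{-1/2}/\log q)$, a range in which $\lambda\to0$. In $(i)$ the mean can be as large as $q^{1/2-2\eps+o(1)}$. Part $(ii)$ covers, for example, factorials and the powers of a fixed integer.

We do not obtain the whole conjecture. For instance, when $q$ is prime our method says nothing about the asymptotic in the range $q^{-1/4}\le R\le q^{-\eps}$.
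\end{remark}

Theorem \ref{thm:var} is deduced from a mean value theorem for the Kloosterman sums $S(m,n;q)$ with short arguments.

\begin{theorem}\label{thm:mean}
Fix $\eps>0$. As $q\to\infty$, one has
\[
 \sum_{1\le m\le M}\ \sum_{1\le n\le N}|S(m,an;q)|^2=(1+o(1))\,MN\varphi(q),
\]
uniformly for $(a,q)=1$, $M,N\ge q^\eps$ and $MN\ge q^{\eps}L(q)^2$. The last condition holds for every modulus if $MN\ge q^{1/2+\eps}$.
\end{theorem}

\begin{remark}
For prime $q$ this is a statement about a bilinear form in a trace function. The known power-saving estimates for such forms with a smooth variable \cite{KMS,FKMS} begin at $M=N=q^{1/3+\eps}$. The closest earlier work is that of Korolev--Shparlinski \cite{KS}, who found cancellation in trace functions modulo a prime, twisted by the divisor function, over intervals of length $q^{1/2+\eps}$. For prime moduli our argument is a variant of theirs. Most of this paper is concerned with arbitrary moduli, where the difficulties described in \S\ref{sec:sketch2} arise.
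\end{remark}

\subsection{Application 1: pair correlation}
The typical distance between neighbouring points of $\cH$ should be about $\varphi(q)^{-1/2}$. At this scale the differences of points behave as they do for a Poisson process.

\begin{corollary}\label{cor:pair}
Let $D\subset\R^2$ be bounded, with boundary of measure zero. As $q\to\infty$ through all integers, and uniformly in $a$,
\[
 \frac1{\varphi(q)}\#\big\{(x,y)\in\cH^2: x\ne y,\ x-y\in\varphi(q)^{-1/2}D+\Z^2\big\}\longrightarrow\operatorname{area}(D).
\]
\end{corollary}

\subsection{Application 2: almost all small discs}
By \cite{Hu}, almost all discs of radius $R\ge q^{-1/2+\eps}$ contain the expected number of points. We can reach the natural scale for every modulus.

\begin{corollary}\label{cor:discs}
Suppose that $R<1/2$ and $R^2\varphi(q)\to\infty$. Then for each fixed $\eta>0$, the set of $y\in\T^2$ with $|\cN(y)-\lambda|>\eta\lambda$ has measure $o(1)$.
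\end{corollary}

\subsection{Outline for prime moduli}\label{sec:sketch1}
Let $q=p$ be prime, $a=1$ and $M=N=p^{1/4+\eps}$. We need cancellation in the sum of $A(mn)$ over $m,n\le N$, where $A(k)=S(1,k;p)^2/p-1$. Both variables are far too short to be completed.

Most $m$ have a prime factor $s$ which is a small power of $p$. Write $m=sl$ and merge $l$ and $n$ into one variable $k=ln$. This variable is longer than $p^{1/2}$. After Cauchy's inequality we face the sums
\[
 \sum_k A(sk)A(s'k),
\]
which can be completed and exhibit cancellation for $s\ne s'$. This use of a small prime factor goes back to K\'atai \cite{Ka} and Bourgain--Sarnak--Ziegler \cite{BSZ}. The remaining $m$ form a set of small density. They can be discarded because $A$ is bounded.

\subsection{General moduli}\label{sec:sketch2}
Three things change when $q$ is composite.

First, Weil's bound for $|S(m,n;q)|^2/\varphi(q)$ grows exponentially with the number of prime factors of $q$. So the discarded $m$ could in principle carry the whole sum. To exclude this, we evaluate the sum over $n$ for each individual $m$, modulo the part of $q$ composed of small primes.

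Second, when $p^2\mid q$, the square of the Kloosterman sum has a term proportional to the Legendre symbol $(\frac{mn}{p})$. Cauchy's inequality destroys the oscillation of this term, so it has to be separated and summed over $n$ alone. This is the source of $P_4$ in \eqref{eq:L}.

Third, the other terms at such primes have phases given by $p$-adic square roots, and they occur together with trace functions at the remaining primes.

All three points are handled by one estimate for short sums, Proposition \ref{prop:short}. Its proof uses the $q$-analogue of van der Corput's method \cite{HB,GR}, which was applied to Kloosterman sums with smooth squarefree moduli by Irving \cite{Ir}. It also uses the Taylor expansion of the $p$-adic square root, as in work on prime power moduli such as \cite{LSZ}.

\section{Notation and preliminaries}

\subsection{General notation}
Throughout, $q$ is large. Implied constants may depend on $\eps$ and $\delta$. The quantities $\tau(q)$, $q/\varphi(q)$, $\log q$ and $C^{\omega(q)}$, for fixed $C$, are all $q^{o(1)}$. We write $e(x)=\exp(2\pi ix)$, and $\|x\|$ for the distance from $x$ to $\Z$. We put
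\[
 S(m,n;q)=\sum_{x\in(\Z/q\Z)^\times}e\Big(\frac{mx+n\bar x}q\Big),\qquad
 w(m,n)=\frac{|S(m,an;q)|^2}{\varphi(q)} .
\]
By orthogonality, $n\mapsto w(m,n)$ has mean $1$ for every $m$. Weil's bound \cite[Corollary 11.12]{IK} gives
\begin{equation}\label{eq:weil}
 w(m,n)\ll q^{o(1)}(m,n,q).
\end{equation}
When a prime $p$ is understood, $\Kl(k)=p^{-1/2}S(1,k;p)$ and $\chi$ is the Legendre symbol.

For $x\in\Q_p$, we define $e(x)$ to be $e(x')$ for any $x'\in\Z[1/p]$ with $x-x'\in\Z_p$. Let $p^*=p$ for odd $p$, and $2^*=8$. The squares in $\Z_p^\times$ form a union of classes modulo $p^*$. On each class we fix one of the two analytic branches of the square root, and write $x^{1/2-n}=x^{-n}\sqrt x$. Then
\begin{equation}\label{eq:taylor}
 \sqrt{x+t}=\sum_{n\ge0}\binom{1/2}{n}x^{1/2-n}t^n\qquad(t\in p^*\Z_p),
\end{equation}
and $4^n\binom{1/2}n$ is a nonzero integer.

\subsection{Known estimates}
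The first lemma contains all the algebraic geometry that we need beyond Weil's bounds.

\begin{lemma}[{\cite[\S1 and \S3]{FKM}}]\label{lem:products}
Let $\gamma_1,\dots,\gamma_r$ be distinct invertible affine maps of $\F_p$, let $n_1,\dots,n_r\ge0$ be integers, and let $y\in\F_p$. Then
\[
 \sum_{k\in\F_p}e\Big(\frac{yk}p\Big)\prod_{i=1}^r\Kl(\gamma_ik)^{n_i}
 =\mathbf 1_{y=0}\;p\prod_{i=1}^r\mathfrak m(n_i)+O_{r,n_1,\dots,n_r}(p^{1/2}),
\]
where $\mathfrak m(n)=\frac2\pi\int_0^\pi(2\cos\theta)^n\sin^2\theta\,d\theta$. In particular $\mathfrak m(0)=\mathfrak m(2)=1$.
\end{lemma}

Next is a weak form of the inverse theorem for Weyl sums.

\begin{lemma}[{\cite[Proposition 4.3]{GT}}]\label{lem:weyl}
For each $D\ge1$ there is $C\ge1$ with the following property. Let $0<\beta<1/2$, $T\ge1$ and $T'\le2T$. If
\[
 \Big|\sum_{1\le t\le T'}e(\theta_1t+\dots+\theta_Dt^D)\Big|\ge\beta T,
\]
then there is an integer $1\le j\le\beta^{-C}$ such that $\|j\theta_n\|\le\beta^{-C}/T$ for all $1\le n\le D$.
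\end{lemma}

The last lemma follows from Konyagin's bound \cite{Ko} for the number of roots of a polynomial congruence, after dividing by the content.

\begin{lemma}\label{lem:roots}
Let $G\in\Z_p[X]$ have degree at most $D$, where $D\ge1$, and let $G(0)\ne0$. The proportion of $k\bmod p^v$ with $p^v\mid G(k)$ is
\[
 \ll_D\min\big(1,\,p^{(v_p(G(0))-v)/D}\big).
\]
\end{lemma}

\section{The square of a Kloosterman sum}

\subsection{Prime powers}
The following evaluation is essentially due to Sali\'e. We give a proof that includes $p=2$.

\begin{lemma}\label{lem:salie}
Let $\mu\ge2$ if $p$ is odd, and $\mu\ge8$ if $p=2$. If $p$ divides exactly one of $m,n$, then $S(m,n;p^\mu)=0$. If $p\nmid k$, then $S(1,k;p^\mu)=0$ unless $k$ is a square in $\Z_p^\times$, and in that case
\[
 |S(1,k;p^\mu)|^2=\eta_p\,p^\mu\Big(2+\sum_{z\in\Z_p,\ z^2=k}\psi(z)\,e\Big(\frac{4z}{p^\mu}\Big)\Big).
\]
Here $\eta_2=2$, $\eta_p=1$ for odd $p$, and $\psi=\psi_{p,\mu}$ has modulus $1$ and period $p^*$.
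\end{lemma}

\begin{proof}
In $S(m,n;p^\mu)$, the sum over a class $x\bmod p^{\lceil\mu/2\rceil}$ vanishes unless $mx^2\equiv n\pmod{p^{\lfloor\mu/2\rfloor}}$. This proves both vanishing statements.

If $k=z^2$, then $S(1,k;p^\mu)=\sum_xe(z(x+\bar x)/p^\mu)$. By the same argument we may restrict to $x\equiv\pm1\pmod{p^*}$. The map $x\mapsto t=\sqrt x-1/\sqrt x$ is an isometry from $1+p^*\Z_p$ onto $p^*\Z_p$, and $x+1/x=2+t^2$. Hence
\[
 S(1,k;p^\mu)=\sum_\pm\gamma(\pm z)\,e\Big(\frac{\pm2z}{p^\mu}\Big),\qquad
 \gamma(z)=\sum_{\substack{t\bmod p^\mu\\ p^*\mid t}}e\Big(\frac{zt^2}{p^\mu}\Big).
\]
Now $\gamma(z)$ is $p^*$ times a quadratic Gauss sum modulo $p^\mu/(p^*)^2$. So it depends only on $z\bmod p^*$, and $|\gamma(z)|^2=\eta_pp^\mu$. Since $\gamma(-z)=\overline{\gamma(z)}$, the formula follows with $\psi=\gamma^2/|\gamma|^2$.
\end{proof}

\subsection{Decomposition into components}\label{sec:components}
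Write a positive integer $m$ as $m=um'$, where $(m',q)=1$ and every prime factor of $u$ divides $q$. By twisted multiplicativity, there are integers $a_p$ coprime to $p$ such that
\begin{equation}\label{eq:factor}
 w(m,n)=\prod_{p^\nu\|q}W_p(m'n),\qquad W_p(k)=\frac{|S(u,a_pk;p^\nu)|^2}{\varphi(p^\nu)} .
\end{equation}
Each $W_p$ has mean $1$. Fix $u$, and for $p^\nu\|q$ put
\[
 j=v_p(u),\qquad\mu=\nu-j,\qquad\alpha=a_pu/p^j .
\]
We split $W_p$ into a \emph{principal} part, which is nonnegative with mean $1$, and at most three parts with mean $0$.

\smallskip
\emph{Case 1: $\nu=1$ and $p\nmid2u$.} Write $W_p=1+A_p$, with principal part $1$ and
\[
 A_p(k)=\frac p{p-1}\Kl(\alpha k)^2-1 .
\]

\emph{Case 2: $\mu\ge2$ and $p$ is odd, or $\mu\ge8$ and $p=2$.} If $p^i\mid(m,n)$ and $i<\nu$, then $S(m,n;p^\nu)=p^iS(m/p^i,n/p^i;p^{\nu-i})$. By Lemma \ref{lem:salie}, $W_p$ is therefore supported on those $k=p^jk'$ for which $\alpha k'$ is a square in $\Z_p^\times$. Let $\Omega_p$ be the indicator function of this set divided by its density. Its nonzero value is $2p^{j+1}/(p-1)$ for odd $p$, and $2^{j+3}$ for $p=2$. The lemma gives
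\[
 W_p=\Omega_p+B_p^++B_p^-,\qquad
 B_p^\pm(k)=\tfrac12\,\Omega_p(k)\,\psi\big(\pm\sqrt{\alpha k'}\big)\,e\Big(\frac{\pm4\sqrt{\alpha k'}}{p^\mu}\Big).
\]
Each $B_p^\pm$ has period $p^\nu$ and mean $0$. Indeed, as $k'$ runs through a class modulo $p$ in the support, $\sqrt{\alpha k'}$ is equidistributed in a class modulo $p$. For $p=2$ the same holds with the moduli $16$ and $8$.

If $p\mid2u$, the principal part is $\Omega_p$. If $p\nmid2u$, we write further $\Omega_p=1+X_p$ and take $1$ as the principal part. Then $X_p$ has period $p$ and mean $0$, and $X_p(k)=\chi(\alpha k)+O(1/p)$ for $p\nmid k$.

\emph{Case 3: all other $p$.} Then $p\mid 2u$ and $p^\nu\mid2^7u^2$. The principal part is $W_p$ itself.

\smallskip
In all cases each part is $O(p^{2j})$, with an absolute constant. A \emph{component} is a product $F$ of one part of $W_p$ for each $p\mid q$. Thus
\begin{equation}\label{eq:components}
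 w(m,n)=\sum_FF(m'n),\qquad F\ll u^2q^{o(1)},
\end{equation}
and there are at most $4^{\omega(q)}$ components.

The product $F_0$ of the principal parts is nonnegative, has mean $1$, and has period dividing $2^7u^2$. Hence
\begin{equation}\label{eq:main}
 \sum_{n\le N}F_0(m'n)=N+O(u^2).
\end{equation}
Every other component has mean $0$, by the Chinese remainder theorem.

Given $F$, let $d_A$ and $d_X$ be the products of the primes at which the part is $A_p$ and $X_p$, respectively. Let $d_B=\prod p^\mu$ and $u_F=\prod p^j$, both over the primes at which the part is $B_p^\pm$. Then $F$ is supported on multiples of $u_F$, and its period is at most $2^7u^2d_Ad_Xd_B$.

\section{Short sums of products of local factors}

\subsection{The estimate}
Let $C_0$ be a sufficiently large absolute constant.

\begin{definition}
Let $p$ be a prime, and let $f:\Z\to\C$ satisfy $|f|\le C_0$.
\begin{itemize}
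\item We call $f$ \emph{tame}, of conductor $p$, if it has period $p$ and $\sum_{k\bmod p}|f(k)-f^*(k)|\le C_0$, where $p$ is odd and $f^*(k)$ is one of
\[
 \chi(bk),\qquad\Kl(bk)^2-1,\qquad(\Kl(bk)^2-1)(\Kl(b'k)^2-1),
\]
with $b,b'\in\F_p^\times$ distinct.
\item We call $f$ \emph{wild}, of conductor $p^\mu$, if $\mu\ge2$ and
\[
 f(k)=\psi(k)\,e\big(b\sqrt{\alpha k}/p^\mu\big)\qquad(b,\alpha\in\Z_p^\times).
\]
Here $\psi$ has period $p$ (period $16$ if $p=2$), and vanishes unless $\alpha k$ is a square in $\Z_p^\times$.
\item We call $f$ \emph{passive} if we only know that it has a given period, which is a power of $p$.
\end{itemize}
\end{definition}

The three classes are preserved when $k$ is multiplied by an integer coprime to $p$. The parts $A_p$ and $X_p$ are tame. The function $k\mapsto p^{-2j}B_p^\pm(p^jk)$ is wild, of conductor $p^\mu$ for odd $p$ and $2^{\mu-2}$ for $p=2$.

\begin{proposition}\label{prop:short}
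For each $0<\delta<1$ there is $c=c(\delta)\in(0,\delta]$ with the following property. Let $K\ge q^{2\delta}$ and $Y=Kq^{-\delta}$. Let $f=\prod_{p\mid q}f_p$, where each $f_p$ is tame, wild or passive at $p$, with conductor or period dividing $q$. Suppose that
\begin{itemize}
\item[$(i)$] the passive periods, and the primes $p$ with $f_p$ wild, are at most $Y$;
\item[$(ii)$] the primes $p$ with $f_p$ tame are at most $Y$, except possibly for one, which is at most $Y^2$;
\item[$(iii)$] the product of the tame and wild conductors is at least $q^\delta$.
\end{itemize}
Then $\sum_{k\in J}f(k)\ll Kq^{-c}$ for every interval $J$ of length at most $K$.
\end{proposition}

The proof occupies the rest of this section. We select a subproduct $f_0$, remove all other factors by differencing, and show that the differences of $f_0$ still oscillate. Dividing each $f_p$ by $C_0$ costs only $q^{o(1)}$, so in the differencing we treat all factors as bounded by $1$.

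\subsection{The choice of $f_0$}\label{sec:choice}
We write $r_0$ for the product of the conductors of the factors in $f_0$.

If there is an exceptional prime in $(ii)$, let $f_0$ be the factor at that prime. If there is none, but the tame conductors have product at least $q^{\delta/2}$, choose either one tame prime which is at least $q^{\delta/2}$, or a product of tame primes lying in $[q^{\delta/2},q^\delta]$. We call these choices the \emph{tame case}. Here $r_0$ is squarefree and
\begin{equation}\label{eq:r0}
 q^{\delta/2}\le r_0\le Y^2 .
\end{equation}

Otherwise the wild conductors have product at least $q^{\delta/2}$; this is the \emph{wild case}. Put $\eta=\delta/20$. We choose $f_0$, a divisor $\rho$ of $r_0$, and an integer $n\ge1$ by the first of the following rules that applies. In each case we set $Q=r_0/\rho^n$.
\begin{itemize}
\item[(a)] Some wild conductor $p^\mu$ has $p\ge q^\eta$. Take $r_0=p^\mu$, $\rho=p$ and $n=\mu-1$. Then $Q=p$.
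\item[(b)] Some wild conductor $p^\mu$ exceeds $q^{5\eta}$. Take $r_0=p^\mu$, a power $\rho$ of $p$ in $[q^\eta,q^{2\eta})$, and the largest $n$ with $Q\ge q^\eta$. Then $Q\le q^{3\eta}$.
\item[(c)] All wild conductors are at most $q^{5\eta}$. Take a subproduct $r_0=\prod p^\mu$ in $[q^{5\eta},q^{10\eta}]$, with $\rho=\prod p^{\lceil\mu/2\rceil}$ and $n=1$. Then $Q\mid\rho$ and $r_0^{1/3}\le Q\le r_0^{1/2}$.
\end{itemize}
In all three cases $n\ll1$, $\rho\le Y$, and $r_0$ divides a bounded power of $\rho$. In (b) and (c) we also have
\begin{equation}\label{eq:Q}
 Q\le q^{5\eta},\qquad(Q,\rho)\ge q^\eta .
\end{equation}

\subsection{Differencing}
Say that a function has \emph{type $(r,D)$} if on each class modulo $r$ it is a constant multiple of $e(G(k))$, for a real polynomial $G$ of degree at most $D$. This property is preserved by translation, conjugation and products. If $\phi$ has type $(r,D)$ with $D\ge1$, then $\phi(k+hr)\overline{\phi(k)}$ has type $(r,D-1)$ for every integer $h$.

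Every tame or passive factor outside $f_0$ has type $(r,0)$ with $r\le Y$. For a wild factor of conductor $p^\mu$, let $i\ge1$ be least such that $p^i\ge q^{\delta/4}$ or $i=\mu$. By \eqref{eq:taylor}, the factor has type $(r,D)$ with $D\le4/\delta$, where $r=p^i$ for odd $p$ and $r=2^{i+4}$ for $p=2$. Again $r\le Y$, since $p^i\le\max(p,q^{\delta/2})$.

These moduli $r$ are pairwise coprime, and their product is at most $16q$. Merge two of them whenever their product is at most $Y$. At the end, all but at most one exceed $Y^{1/2}\ge q^{\delta/2}$. So the factors outside $f_0$ form $O(1)$ blocks, each of type $(r,O(1))$ for some $r\le Y$ coprime to $r_0$.

Let $H=\lfloor q^\delta\rfloor$. Suppose that $|\phi|\le1$ and that $\phi$ has period $r\le Y$. Averaging over the shifts $k\mapsto k+hr$ with $1\le h\le H$ and applying Cauchy's inequality gives, for any $g$,
\begin{equation}\label{eq:vdc}
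 \Big|\frac1K\sum_{k\in J}\phi(k)g(k)\Big|^2\ll\frac1H\sum_{|h|<H}\Big|\frac1K\sum_{k\in J\cap(J-hr)}g(k+hr)\overline{g(k)}\Big| .
\end{equation}
To remove a block of type $(r,D)$, we apply \eqref{eq:vdc} $D$ times with $\phi=1$. This makes the block periodic, and one more application removes it. The other blocks keep their types.

After $\ell\ll1$ steps, with moduli $r_1,\dots,r_\ell$ coprime to $r_0$, we obtain
\begin{equation}\label{eq:iterated}
 \Big|\frac1K\sum_{k\in J}f(k)\Big|^{2^\ell}\ll\frac{q^{o(1)}}{H^\ell}\sum_{|h_1|,\dots,|h_\ell|<H}\frac{|\Sigma(h)|}K,
 \qquad
 \Sigma(h)=\sum_{k\in J_h}\ \prod_{\omega\in\{0,1\}^\ell}\mathcal C^{|\omega|}f_0(k+t_\omega).
\end{equation}
Here $J_h\subset J$ is an interval, $\mathcal C$ is complex conjugation, and $t_\omega=\sum_i\omega_ir_ih_i$.

Let $\sigma\in(0,\eta)$ be sufficiently small in terms of $\delta$. Put $\Pi=\prod_{\omega\ne0}t_\omega$, and call $h$ \emph{good} if
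\begin{equation}\label{eq:good}
 (\Pi,r_0)\le q^\sigma .
\end{equation}
Since $r_0\ge q^\eta$, this forces $\Pi\ne0$. For $d\mid r_0$ and $\omega\ne0$, the proportion of $h$ with $d\mid t_\omega$ is $O(1/d+1/H)$. If $h$ is not good, then some $t_\omega$ with $\omega\neq0$ is divisible by a divisor $d>q^{\sigma/2^\ell}$ of $r_0$. So these $h$ contribute $O(q^{-\sigma/2^\ell+o(1)})$ to \eqref{eq:iterated}. It remains to save a fixed power of $q$ in $\Sigma(h)$ for good $h$.

\subsection{The tame case}
Let $p\mid r_0$ and $p\nmid\Pi$. We claim that for all $y$,
\begin{equation}\label{eq:complete}
 \sum_{k\bmod p}e\Big(\frac{yk}p\Big)\prod_\omega\mathcal C^{|\omega|}f_p(k+t_\omega)\ll p^{1/2}.
\end{equation}
We may replace $f_p$ by $f_p^*$, at a cost of $O(1)$.

If $f_p^*(k)=\chi(bk)$, the polynomial $\prod_\omega(k+t_\omega)$ has a simple root at $0$. So \eqref{eq:complete} is Weil's bound for mixed character sums.

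Otherwise the product consists of factors $\Kl(\gamma k)^2-1$ with affine maps $\gamma$, and the map $k\mapsto bk$ occurs exactly once. Expand the product and apply Lemma \ref{lem:products}. The total main term has the factor $\mathfrak m(2)-\mathfrak m(0)=0$, which proves \eqref{eq:complete}.

For $p\mid\Pi$ we use the trivial bound $O(p)$. The Chinese remainder theorem and completion of sums now give
\[
 \Sigma(h)\ll q^{o(1)}\Big(\frac K{r_0}+1\Big)r_0^{1/2}(\Pi,r_0)^{1/2}\ll Kq^{-\delta/4+\sigma/2+o(1)},
\]
by \eqref{eq:r0} and \eqref{eq:good}. This is a power saving.

\subsection{The wild case}
Split $J_h$ into progressions $k=k_0+16\rho t$ with $1\le t\le T'$. Here $k_0$ runs through $16\rho$ consecutive integers, and $T'=T'(k_0)\le2T$, where
\[
 T=K/(16\rho)\gg q^\delta .
\]
The periodic factors $\psi$ are constant along each progression. We discard those $k_0$ for which one of them vanishes.

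For $p^\mu\|r_0$, let $b,\alpha$ be the parameters of $f_p$, and put $x_\omega=\alpha(k_0+t_\omega)$. By \eqref{eq:taylor}, the summand of $\Sigma(h)$ is a constant of size $O(q^{o(1)})$ times $e(\theta_1t+\dots+\theta_Dt^D)$, with $n\le D\ll1$. For the index $n$ chosen in \S\ref{sec:choice}, the $p$-part of $\theta_n\in\Q/\Z$ is
\begin{equation}\label{eq:theta}
 \frac{b\,c_n(\alpha\rho)^n}{p^\mu}\,E_p(k_0),\qquad
 E_p(k_0)=\sum_\omega(-1)^{|\omega|}x_\omega^{1/2-n},\qquad c_n=16^n\binom{1/2}n .
\end{equation}
Here $c_n$ is a bounded nonzero integer. In particular $Q\theta_n\in\Z$.

To control the values of $E_p$ we eliminate the square roots. For $y\in\Z_p$, put
\[
 G_y(k_0)=\prod_{(\epsilon_\omega)}\bigg(\Big(y-\sum_\omega\epsilon_\omega x_\omega^{1/2-n}\Big)\prod_\omega x_\omega^{n-1/2}\bigg),
\]
where $(\epsilon_\omega)$ runs over all $2^{2^\ell}$ choices of signs. Formally, each factor is a polynomial in $y$ and the $\sqrt{x_\omega}$ with integer coefficients. Changing the sign of one square root permutes the factors and negates each of them. The number of factors is even, so the product is a polynomial in $y$ and the $x_\omega$.

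Thus $G_y\in\Z_p[k_0]$, and its degree is bounded. To find its constant term, set $k_0=0$. Then $x_\omega=0$ for $\omega=0$, and each factor becomes $\pm\prod_{\omega\ne0}x_\omega^{n-1/2}$. We conclude that
\begin{equation}\label{eq:norm}
 G_y(0)\in\Pi^{B}\Z_p^\times,\qquad G_y(k_0)\in(E_p(k_0)-y)\Z_p,
\end{equation}
where $B=(2n-1)2^{2^\ell-1}$. The second statement holds for every $k_0$ that we have kept, since then all $x_\omega$ are squares of units.

Call $k_0$ \emph{bad} if $|\sum_{t\le T'}e(\theta_1t+\dots+\theta_Dt^D)|\ge q^{-\sigma}T$. The other $k_0$ contribute $O(Kq^{-\sigma+o(1)})$ to $\Sigma(h)$. So it suffices to bound the proportion of bad $k_0$ by a negative power of $q$. By Lemma \ref{lem:weyl}, a bad $k_0$ satisfies
\begin{equation}\label{eq:major}
 \|j\theta_n\|\le q^{C\sigma}/T\qquad\text{for some }1\le j\le q^{C\sigma},
\end{equation}
with $C$ depending only on $\delta$.

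In case (a), $\theta_n$ is a fixed unit times $E_p(k_0)/p$, and $p\ge q^\eta$. Condition \eqref{eq:major} leaves $O(q^{2C\sigma}(1+p/T))$ possible values $y$ of $E_p(k_0)\bmod p$. By \eqref{eq:good} we have $p\nmid\Pi$, so $G_y$ is nonzero modulo $p$. By \eqref{eq:norm}, each $y$ therefore arises from $O(1)$ classes $k_0\bmod p$. The proportion of bad $k_0$ is
\[
 \ll q^{2C\sigma}\Big(\frac1p+\frac1T\Big)\ll q^{2C\sigma-\eta}.
\]

In cases (b) and (c), \eqref{eq:Q} gives $q^{C\sigma}/T<1/Q$. So \eqref{eq:major} forces $j\theta_n\in\Z$. Put
\[
 \Delta=\frac{(Q,\rho)}{(Q,\rho,jc_n)}\gg q^{\eta-C\sigma}.
\]
By \eqref{eq:theta} and \eqref{eq:norm}, for each $p^v\|\Delta$ the polynomial $G_0$ attached to $p$ satisfies $p^v\mid G_0(k_0)$. Since $\Delta\mid\rho$, the integers $k_0$ are equidistributed modulo $\Delta$. Moreover $(\Pi^B,\Delta)\le q^{B\sigma}$ by \eqref{eq:good}. Apply Lemma \ref{lem:roots} at each prime dividing $\Delta$, and sum over the $q^{o(1)}$ possible values of $\Delta$. The proportion of bad $k_0$ is
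\[
 \ll q^{o(1)}\big(q^{(B+C)\sigma-\eta}\big)^{1/D'},
\]
where $D'\ge1$ is a bound for the degree of $G_0$ depending only on $\delta$.

For small $\sigma$, both estimates save a power of $q$. This completes the proof of Proposition \ref{prop:short}.\qed

\section{The mean square of Kloosterman sums}

In this section we prove Theorem \ref{thm:mean}. Since $w(m,n)=w(n,m)$, we may assume $M\le N$. If $N>q^2$, then $\sum_{n\le N}w(m,n)=N+O(q)$ for each $m$, and we are done. So we assume that $\eps<1$ and
\begin{equation}\label{eq:sizes}
 q^\eps\le M\le N\le q^2,\qquad N\ge q^{\eps/2}L .
\end{equation}

Put $\delta=\eps/20$, and let $c=c(\delta)$ be as in Proposition \ref{prop:short}. Fix a small $\kappa>0$. Implied constants will not depend on $\kappa$, although the terms $o(1)$ may. Let
\[
 \cS=\{s\text{ prime}: q^{\kappa\delta}<s\le q^\delta,\ s\nmid q\},\qquad U=q^{\min(c,\kappa\delta)/10}.
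\]
In the next two lemmas, $F$ is a component attached to some $u\le U$, as in \S\ref{sec:components}.

\subsection{Linear and bilinear sums}

\begin{lemma}\label{lem:linear}
Suppose that $F\ne F_0$, and that every prime factor of $d_Ad_B$ is at most $q^{\eps/2}$. Then for $(m',q)=1$,
\[
 \sum_{n\le N}F(m'n)\ll u^4Nq^{-c+o(1)}.
\]
\end{lemma}

\begin{proof}
If $d_Ad_Xd_B<q^{2\delta}$, then $F$ has mean $0$ and period $O(u^2q^{2\delta})$. The sum is then $O(u^4q^{2\delta+o(1)})$, which is acceptable.

Otherwise we apply Proposition \ref{prop:short} to $k\mapsto u^{-2}F(m'u_Fk)$ with $K=N$, regarding the principal parts as passive. By \eqref{eq:sizes}, $Y\ge\max(q^{19\delta},L)$. So the passive periods and the primes dividing $d_Ad_B$ are at most $Y$.

The square of each prime factor of $d_X$ divides $q$. Hence the largest such prime is at most $P_2\le L^2\le Y^2$, and all others are at most $P_4\le L\le Y$. Finally, the product of the conductors is at least $d_Ad_Xd_B/4\ge q^\delta$.
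\end{proof}

\begin{lemma}\label{lem:bilinear}
Suppose that $d_Ad_B\ge q^{4\delta}$. Let $s,s'\in\cS$ be distinct, and let $K\ge q^{18\delta}L^2$. Then
\[
 \sum_{k\le K}F(sk)\overline{F(s'k)}\ll u^4Kq^{-c+o(1)}.
\]
\end{lemma}

\begin{proof}
Replace $k$ by $u_Fk$, divide by $u^4$, and examine the local factors of the summand.

Where the part of $F$ is principal or $X_p$, the local factor is passive. Its period is at most $2^7u^2$ or $P_2$, respectively.

Where the part is $A_p$, the local factor is tame if $p\nmid s-s'$. Otherwise it is passive, with period $p\le q^\delta$.

Where the part is $B_p^\pm$, the local factor is $g(sk)\overline{g(s'k)}$ for a wild function $g(k)=\psi(k)e(b\sqrt{\alpha k}/p^{\mu'})$. We may assume that $s'/s=\zeta^2$ with $\zeta\in\Z_p^\times$, since otherwise this product is identically zero. On its support we have $\sqrt{\alpha s'k}=\pm\zeta\sqrt{\alpha sk}$, with a sign depending only on $k\bmod p^*$. Splitting according to the sign gives two functions, with phases
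\[
 e\big(b(1\mp\zeta)\sqrt{\alpha sk}/p^{\mu'}\big),\qquad v_p(1\mp\zeta)\le v:=v_p(s-s').
\]
If $\mu'-v_p(1\mp\zeta)\ge2$, the function is wild, of conductor at least $p^{\mu'-v}$. If not, it is passive with period $p$ (or $16$), and in that case $v\ge1$ and $\mu'\le v+1\le2v$.

The sum thus splits into at most $2^{\omega(q)}$ sums of the form considered in Proposition \ref{prop:short}. In each of them the product of the conductors is at least
\[
 \frac{d_Ad_B}{4(s-s')^2}\ge q^\delta .
\]
Here $Y\ge q^{17\delta}L^2$, so $P_2\le Y$ and $P_1\le Y^2$. The wild primes are at most $P_2$. Hence conditions $(i)$ and $(ii)$ hold as well, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mean}}
Write $m=um'$ as before. Let $\cE$ be the set of $m\le M$ with no prime factor in $\cS$. The upper bound sieve and Mertens' theorem give
\begin{equation}\label{eq:sieve}
 |\cE|\ll M\prod_{s\in\cS}\Big(1-\frac1s\Big)\ll\kappa M
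\end{equation}
for large $q$. We divide the integers $m\le M$ into three classes.

\smallskip
\emph{Class 1: $u>U$.} The number of such $m$ is at most
\begin{equation}\label{eq:rankin}
 \sum_{u>U}\frac Mu\le MU^{-1/2}\prod_{p\mid q}(1-p^{-1/2})^{-1}\ll MU^{-1/2}q^{o(1)},
\end{equation}
where $u$ runs over integers composed of primes dividing $q$. By \eqref{eq:weil}, $\sum_{n\le N}w(m,n)\ll Nq^{o(1)}$ for every $m$. So this class contributes $o(MN)$.

\smallskip
\emph{Class 2: $u\le U$ and $m\in\cE$.} At most $2/\eps$ primes $p\mid q$ exceed $q^{\eps/2}$. They do not divide $2u$, so $W_p\ll1$ for each of them. By \eqref{eq:factor},
\[
 w(m,n)\ll\prod_{p\mid q,\ p\le q^{\eps/2}}W_p(m'n).
\]
The product on the right is the sum of those components which are principal at all $p>q^{\eps/2}$. By \eqref{eq:main} and Lemma \ref{lem:linear}, its sum over $n\le N$ is $(1+o(1))N$. In view of \eqref{eq:sieve}, this class contributes $O(\kappa MN)$.

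\smallskip
\emph{Class 3: $u\le U$ and $m\notin\cE$.} We insert \eqref{eq:components}. By \eqref{eq:main}, \eqref{eq:sieve} and \eqref{eq:rankin}, the components $F_0$ contribute
\[
 (1+O(\kappa)+o(1))MN .
\]
By Lemma \ref{lem:linear}, the components $F\ne F_0$ with $d_Ad_B<q^{4\delta}$ contribute $O(U^4MNq^{-c+o(1)})$, which is $o(MN)$.

Now fix $u$ and a component with $d_Ad_B\ge q^{4\delta}$. We must estimate
\[
 \Sigma=\sum_{\substack{m'\le M/u,\ (m',q)=1\\ \omega_{\cS}(m')\ge1}}\ \sum_{n\le N}F(m'n),
\]
where $\omega_{\cS}$ counts distinct prime factors in $\cS$. We use Ramar\'e's identity, as in \cite{MR}. The expression
\[
 \sum_{\substack{sl=m'\\ s\in\cS}}\frac1{1+\omega_{\cS}(l)}
\]
always lies in $[0,1]$. It equals $\mathbf 1_{\omega_{\cS}(m')\ge1}$ unless $s^2\mid m'$ for some $s\in\cS$. Inserting it in $\Sigma$ therefore causes an error $O(uMNq^{-\kappa\delta+o(1)})$.

Split $s$ into dyadic ranges $S<s\le2S$ with $q^{\kappa\delta}\le S\le q^\delta$; then $l\le M/(uS)$. We separate the variables in the condition $sl\le M/u$ by a Mellin integral, at the cost of a factor $\log q$ \cite[Lemma 13.11]{IK}. Putting $k=ln$, we are left with sums
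\[
 \sum_{k\le K}\gamma_k\sum_{\substack{s\in\cS\\ S<s\le2S}}\beta_sF(sk),\qquad
 K=\frac{MN}{uS}\ge q^{18\delta}L^2,
\]
where $|\beta_s|\le1$ and $|\gamma_k|\le\tau(k)\ll q^{o(1)}$.

Apply Cauchy's inequality in $k$. We bound the terms $s=s'$ by \eqref{eq:components} and the others by Lemma \ref{lem:bilinear}. The last sum is then
\[
 \ll u^2KS\,\big(S^{-1/2}+q^{-c/2}\big)q^{o(1)} .
\]
Hence $\Sigma\ll uMNU^{-5}q^{o(1)}$. The total over all $F$ and all $u\le U$ is $o(MN)$.

\smallskip
Altogether,
\[
 \sum_{m\le M}\sum_{n\le N}w(m,n)=(1+O(\kappa)+o(1))MN .
\]
Since $\kappa$ is arbitrary, Theorem \ref{thm:mean} follows.\qed

\section{Variance and pair correlation}

We first put Theorem \ref{thm:mean} in weighted form.

\begin{proposition}\label{prop:weighted}
Let $\Psi:\R^2\to\C$ be a fixed continuous function with
\[
 \Psi(\xi_1,\xi_2)\ll(1+|\xi_1|)^{-3/2}(1+|\xi_2|)^{-3/2}.
\]
Then, uniformly in $a$ and in $0<R\le q^{-\eps}/L$,
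\[
 R^2\sum_{(m,n)\in\Z^2\setminus\{0\}}\Psi(Rm,Rn)\,w(m,n)=\int_{\R^2}\Psi+o(1).
\]
\end{proposition}

\begin{proof}
The Ramanujan sum $S(0,an;q)$ is bounded in modulus by both $(n,q)$ and $\varphi(q)$. So $w(0,n)=w(n,0)\le(n,q)$, and the two axes contribute $O(R\tau(q))=o(1)$.

Let $\vartheta$ be the measure which gives mass $R^2w(m,n)$ to the point $(Rm,Rn)$, for each pair with $mn\ne0$. Theorem \ref{thm:mean}, with $\eps/2$ in place of $\eps$, shows that
\[
 \vartheta\big((0,x]\times(0,y]\big)=(1+o(1))\,xy .
\]
This holds for fixed $x,y>0$, and also uniformly for $x,y\ge1$. Replacing $a$ by $-a$ gives the same in the other quadrants.

Hence $\vartheta$ converges vaguely to Lebesgue measure. By a dyadic decomposition in each coordinate, the integral of $|\Psi|$ against $\vartheta$ outside $[-Z,Z]^2$ is $O(Z^{-1/2}\log Z)$ for $Z\ge2$. Letting $q\to\infty$ and then $Z\to\infty$ proves the proposition.
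\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:var}]
Let $\Psi$ be the squared modulus of the Fourier transform of the indicator function of the unit disc. Then $\Psi(\xi)\ll(1+|\xi|)^{-3}$, and $\int\Psi=\pi$ by Plancherel's theorem. Parseval's identity on $\T^2$ gives
\begin{equation}\label{eq:parseval}
 V=R^4\varphi(q)\sum_{(m,n)\ne0}\Psi(Rm,Rn)\,w(m,n).
\end{equation}
The asymptotic formula now follows from Proposition \ref{prop:weighted}. Statements $(i)$ and $(ii)$ follow from \eqref{eq:L}, using $\eps/2$ in place of $\eps$ for $(ii)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pair}]
Let $R=\varphi(q)^{-1/2}$ and $f\in C_c^\infty(\R^2)$. By Poisson summation,
\[
 \frac1{\varphi(q)}\sum_{x,y\in\cH}\ \sum_{v\in\Z^2}f\Big(\frac{x-y+v}R\Big)
 =\hat f(0)+R^2\sum_{(m,n)\ne0}\hat f(Rm,Rn)\,w(m,n).
\]
By Proposition \ref{prop:weighted}, the right side tends to $\int f+f(0)$. For large $q$, the terms with $x=y$ on the left contribute exactly $f(0)$. So the terms with $x\ne y$ tend to $\int f$. The corollary follows on approximating $\mathbf 1_D$ from above and below by such functions $f$.
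\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:discs}]
By Chebyshev's inequality it suffices to show that $V=o(\lambda^2)$. If $R\le q^{-1/3}$, this follows from Theorem \ref{thm:var}, since $\lambda\to\infty$. If $R>q^{-1/3}$, then \eqref{eq:weil} and \eqref{eq:parseval} give
\[
 V\ll R^4q^{1+o(1)}\sum_{d\mid q}d\sum_{\xi\in\Z^2\setminus\{0\}}(1+Rd|\xi|)^{-3}\ll\lambda q^{o(1)},
\]
while $\lambda\ge q^{1/3-o(1)}$.
\end{proof}

\end{document}
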